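\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\lA}{\boldsymbol\alpha}
\newcommand{\lB}{\boldsymbol\beta}
\newcommand{\lN}{\boldsymbol\nu}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal eigenvalue estimates for indefinite operators]
{Optimal eigenvalue estimates for singular indefinite Sturm-Liouville operators}
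\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A singular Sturm-Liouville operator $JA$ whose weight changes sign $k$ times is compared with the selfadjoint operator $A$ that belongs to the modulus of the weight. Let $\Delta=(-b,-a)\cup(a,b)$ be free of essential spectrum of $A$. It is shown that the numbers of eigenvalues of $A$ and $JA$ in $\Delta$ differ by at most $2k+2\kappa$, where $\kappa$ is the dimension of the negative spectral subspace of $A$, and that this constant is optimal for all $k$ and $\kappa$. For left-definite problems with one turning point the constant three of Behrndt, M\"ows and Trunk is thus replaced by the best possible constant two. More generally, a system of linear inequalities for the numbers of eigenvalues in the two intervals and their sign types is derived without any semiboundedness assumption, and it is proved to be complete: each of its solutions in nonnegative integers is realized by a Schr\"odinger operator with weight $\pm1$ and a prescribed gap.
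\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the real eigenvalues of the maximal operator generated in $L^2_{|r|}(\dR)$ by the differential expression
\begin{equation}\label{tau}
\tau=\frac1r\left(-\frac{d}{dx}\,p\,\frac{d}{dx}+q\right),\qquad r,p^{-1},q\in L^1_{\rm loc}(\dR)\ \text{real},\quad p>0,\ r\neq0\ \text{a.e.},
\end{equation}
where the weight $r$ changes its sign at $k\geq1$ points. Along with $\tau$ we consider the definite expression
\begin{equation}\label{ell}
\ell=\frac1{|r|}\left(-\frac{d}{dx}\,p\,\frac{d}{dx}+q\right)
\end{equation}
and suppose that its maximal operator $A$ is selfadjoint. The maximal operator of $\tau$ is then $JA$, where $J$ is multiplication by $\sgn r$. We write $\kappa$ for the dimension of the spectral subspace of $A$ corresponding to $(-\infty,0)$. The problem is called \emph{left-definite} if $\min\sigma(A)>0$; see \cite{CL89,Z05} for background.

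It is natural to ask how far the eigenvalues of $A$ in a gap of the essential spectrum determine those of $JA$. Let $n_A$ and $n_{JA}$ count eigenvalues according to algebraic multiplicity. For left-definite problems with $k=1$, Behrndt, M\"ows and Trunk \cite[Theorem~4.1]{BMT11} proved
\begin{equation}\label{old}
\bigl|n_A(a,b)-n_{JA}(a,b)-n_{JA}(-b,-a)\bigr|\leq3
\end{equation}
whenever $0\leq a<b$ and $(a,b)\cap\sigma_\ess(A)=\emptyset$, and they obtained finer counting and interlacing results for even $p,q$ and odd $r$. Subsequent work has relied mainly on perturbation theory in indefinite inner product spaces. Finiteness of the number of eigenvalues in a gap is preserved under finite rank perturbations of locally definitizable operators \cite{BMT14}. Sharp estimates for rank one perturbations of nonnegative operators and of operators with finitely many negative squares were found in \cite{BLMMT16,BMT16}; they are applied to indefinite Sturm-Liouville operators there and in \cite{BSTT}. Philipp \cite{P11} showed that a perturbation of rank $n$ in a Pontryagin space of index $\kappa$ changes the total multiplicity of the eigenvalues in an interval by at most $n+2\kappa$.

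Our aim is to determine exactly which eigenvalue counts can occur for the pair $A$, $JA$. Let $\Delta=(-b,-a)\cup(a,b)$ be disjoint from $\sigma_\ess(A)$. For $\kappa<\infty$ we prove
\begin{equation}\label{new}
\bigl|n_A(\Delta)-n_{JA}(\Delta)\bigr|\leq2k+2\kappa,
\end{equation}
and every integer permitted by \eqref{new} occurs as the difference. In particular, \emph{the optimal constant in \eqref{old} is two}. For an interval $(-b,b)$ in place of $\Delta$ the optimal constant is $k+2\kappa$.

The estimate \eqref{new} is part of a more precise statement, in which $\kappa=\infty$ is allowed. Put $\Delta_+=(a,b)$, $\Delta_-=(-b,-a)$ and $\alpha_\pm=n_A(\Delta_\pm)$. Split $n_{JA}(\Delta_\pm)=\beta_\pm+\nu_\pm$ into the numbers of positive and negative squares of the form $(A\,\cdot,\cdot)$ on the corresponding root vectors of $JA$, and put $s_\pm=\beta_\pm-\nu_\pm$. By Theorem~\ref{main} these numbers, if finite, satisfy
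\begin{gather}
|s_++s_--\alpha_++\alpha_-|\leq2k,\label{C1}\\
-\alpha_--k\leq s_\pm\leq\alpha_++k,\label{C2}\\
\alpha_-\leq\kappa,\qquad \nu_++\nu_-\leq\kappa.\label{C3}
\end{gather}
By Theorem~\ref{converse} there are no further restrictions: for all $k$, $\kappa$ and $0<a<b<\infty$, every solution of \eqref{C1}--\eqref{C3} in nonnegative integers $\alpha_\pm,\beta_\pm,\nu_\pm$ is realized with $p=|r|=1$ and $a,b\in\sigma_\ess(A)$.

The proof of \eqref{old} in \cite{BMT11} compares $A$ and $JA$ separately with decoupled Dirichlet operators. We compare them directly, through an integer valued function $N$ of two spectral parameters. Its definition combines the oscillation theory for gaps from \cite{GST96,KT09} with the classical two-parameter view of indefinite problems, for which see \cite{BV96}. The central estimate for $N$ rests on exchanging parts of two functions. This device is known as edge switching in the theory of quantum graphs \cite{ASSW}; related interlacing results can be found in \cite{BCLS}.

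Section~\ref{sec2} fixes the assumptions and recalls some facts on Weyl solutions. The function $N$ is studied in Section~\ref{sec3}, and the estimates are deduced in Section~\ref{sec4}. Section~\ref{sec5} contains the converse. In Section~\ref{sec6} we apply the results to periodic coefficients and show that for $k=\infty$ or $\kappa=\infty$ one of the numbers in \eqref{new} can be finite while the other is infinite.

\section{Preliminaries on root subspaces and Weyl solutions}\label{sec2}

Let $\tau$ and $\ell$ be as in \eqref{tau} and \eqref{ell}. In Sections \ref{sec2}--\ref{sec4} the following two conditions are in force.
\begin{itemize}
\item[(I)] There are points $c_1<\dots<c_k$, $k\geq1$, such that $r$ has a.e.\ a constant sign on each component of $\dR\setminus\{c_1,\dots,c_k\}$, and opposite signs on adjacent components.
\item[(II)] The expression $\ell$ is in the limit point case at $+\infty$ and at $-\infty$.
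\end{itemize}
The scalar product of $L^2_{|r|}(\dR)$ is denoted by $(\cdot,\cdot)$, and $[f,g]:=(Jf,g)$. By (II) the operator $A$ is selfadjoint, $JA$ is selfadjoint with respect to $[\cdot,\cdot]$, and all eigenspaces of $A$ and $JA$ are one-dimensional. With the spectral measure $E_A$ of $A$ we put
\[
\kappa:=\dim\ran E_A((-\infty,0))\in\dN_0\cup\{\infty\},\qquad\Omega:=\dR\setminus\sigma_\ess(A).
\]

For $\lambda\in\dR$ let $\cL_\lambda:=\bigcup_j\ker(JA-\lambda)^j$. For $I\subset\dR$ let $\cL(I)$ be the linear span of the spaces $\cL_\lambda$, $\lambda\in I$, and set $n_{JA}(I):=\dim\cL(I)$. The number of eigenvalues of $A$ in $I$ is $n_A(I)$. We equip $\dom A$ with the Hermitian form
\[
\fa[f,g]:=(Af,g)=[JAf,g].
\]
The spaces $\cL_\lambda$ are invariant under $JA$ and mutually orthogonal with respect to $[\cdot,\cdot]$, hence also with respect to $\fa$. For a finite-dimensional subspace $\cL\subset\dom A$ the number of positive minus the number of negative squares of $\fa$ on $\cL$ is denoted by $\sig\cL$. If $\fa$ is negative definite on a subspace, then $E_A((-\infty,0))$ is injective on it, and its dimension is at most $\kappa$. In the same way a subspace on which $\fa$ is nonpositive has dimension at most $\kappa+\dim\ker A\leq\kappa+1$.

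We recall some standard facts; cf.\ \cite{GST96,W87}. For $z\in\Omega$ the equation $\ell u=zu$ has nontrivial real solutions $\psi_\pm(\cdot\,;z)$, unique up to a factor, which belong to $L^2_{|r|}$ near $\pm\infty$. Near any $z_0\in\Omega$ they can be chosen so that their Cauchy data and their restrictions to the respective half-lines, as elements of $L^2_{|r|}$, are holomorphic in $z$. Indeed, if $\psi_+(x_0;z_0)\neq0$, then $z_0$ lies in the resolvent set of the Dirichlet operator $B$ on $(x_0,\infty)$, and one can take $\psi_+(z)=\psi_+(z_0)+(z-z_0)(B-z)^{-1}\psi_+(z_0)$.

Let $r^\pm:=\max\{\pm r,0\}$. For $\lambda,\mu\in\Omega$ consider the equation
\begin{equation}\label{two}
-(pu')'+qu=(\lambda r^++\mu r^-)u.
\end{equation}
It reads $\ell u=\lambda u$ for $\mu=\lambda$ and $\tau u=\lambda u$ for $\mu=-\lambda$. Let $u_\pm=u_\pm(\cdot\,;\lambda,\mu)$ be nontrivial real solutions of \eqref{two} which are square integrable near $\pm\infty$. On $(c_k,\infty)$ the function $u_+$ is a multiple of $\psi_+(\cdot\,;\lambda)$ if $r>0$ there, and of $\psi_+(\cdot\,;\mu)$ otherwise. The same applies to $u_-$ on $(-\infty,c_1)$. We introduce real Pr\"ufer variables, continuous in $x$, by
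\[
u_\pm=\varrho_\pm\sin\theta_\pm,\qquad pu_\pm'=\varrho_\pm\cos\theta_\pm .
\]
The angles are determined modulo $\pi$. To fix them, we choose determinations of the angle of $\psi_+(\cdot\,;z)$ at $c_k$ and of $\psi_-(\cdot\,;z)$ at $c_1$ which are continuous in $z\in\Omega$. Then $\theta_\pm(x;\lambda,\mu)$ is real analytic in $(\lambda,\mu)\in\Omega^2$. Moreover, $\theta_+$ for $x\geq c_k$ and $\theta_-$ for $x\leq c_1$ depend only on $\lambda$ if $r>0$ on the half-line in question, and only on $\mu$ otherwise. Green's formula and (II) give
\begin{equation}\label{deriv}
\partial_\lambda\theta_-(x)=\frac1{\varrho_-(x)^2}\int_{-\infty}^xu_-^2r^+,\qquad
\partial_\lambda\theta_+(x)=-\frac1{\varrho_+(x)^2}\int_x^\infty u_+^2r^+,
\end{equation}
and the same formulas hold for $\partial_\mu$ with $r^-$ in place of $r^+$.

\section{The function $N$}\label{sec3}

In this section the eigenvalues of both $A$ and $JA$ are encoded in the function
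\[
N(\lambda,\mu):=\left\lceil\frac{\theta_-(x;\lambda,\mu)-\theta_+(x;\lambda,\mu)}{\pi}\right\rceil,\qquad\lambda,\mu\in\Omega.
\]
The Wronskian of $u_-$ and $u_+$ equals $\varrho_-\varrho_+\sin(\theta_--\theta_+)$ and is constant in $x$. Hence $\theta_--\theta_+$ is either a constant in $\pi\dZ$ or never meets $\pi\dZ$, so that $N$ does not depend on $x$.

\begin{lemma}\label{mono}
The function $N$ is nondecreasing in each variable on every interval contained in $\Omega$. The functions $N(\lambda,\lambda)$ and $N(\lambda,-\lambda)$ are locally constant outside $\sigma_p(A)$ and $\sigma_p(JA)$, respectively. If $\lambda_0\in\Omega\cap\sigma_p(A)$, then for small $h>0$
\[
N(\lambda_0-h,\lambda_0-h)=N(\lambda_0,\lambda_0),\qquad N(\lambda_0+h,\lambda_0+h)=N(\lambda_0,\lambda_0)+1.
\]
\end{lemma}

\begin{proof}
We have $\theta_--\theta_+\in\pi\dZ$ if and only if \eqref{two} has a nontrivial solution in $L^2_{|r|}(\dR)$. By \eqref{deriv} both partial derivatives of $\theta_--\theta_+$ are nonnegative and their sum is positive. This gives all assertions.
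\end{proof}

On the line $\mu=-\lambda$ the jumps of $N$ are signatures.

\begin{proposition}\label{jump}
Let $\pm\lambda_0\in\Omega$ and $\lambda_0\in\sigma_p(JA)$. If $\kappa<\infty$, then $\dim\cL_{\lambda_0}<\infty$. Whenever $\dim\cL_{\lambda_0}<\infty$, the point $\lambda_0$ is isolated in $\sigma_p(JA)\cap\dR$ and the following holds for small $h>0$.
\begin{itemize}
\item[{\rm(i)}] If $\lambda_0\neq0$, then $\fa$ is nondegenerate on $\cL_{\lambda_0}$ and
\[
N(\lambda_0+h,-\lambda_0-h)-N(\lambda_0-h,-\lambda_0+h)=\sgn(\lambda_0)\,\sig\cL_{\lambda_0}.
\]
\item[{\rm(ii)}] If $\lambda_0=0$, then the kernel of the form $\fa$ on $\cL_0$ is $\ker A$ and
\[
N(h,-h)+N(-h,h)=2N(0,0)+1+\sig\cL_0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose a point $x_0$ at which the eigenfunction does not vanish. For $\lambda$ near $\lambda_0$ normalize $u_\pm=u_\pm(\cdot\,;\lambda,-\lambda)$ by $u_\pm(x_0)=1$. Let $f(\lambda)$ be equal to $u_-$ on $(-\infty,x_0)$ and to $u_+$ on $(x_0,\infty)$, and put
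\[
M(\lambda):=(pu_+')(x_0)-(pu_-')(x_0)=\cot\theta_+(x_0)-\cot\theta_-(x_0).
\]
Let $N_0:=N(\lambda_0,-\lambda_0)$. For real $\lambda$ near $\lambda_0$ the numbers $\theta_+(x_0)$ and $\theta_-(x_0)-\pi N_0$ lie in the same component of $\dR\setminus\pi\dZ$, where the cotangent is decreasing. Therefore
\begin{equation}\label{NM}
N(\lambda,-\lambda)=\begin{cases}N_0+1&\text{if }M(\lambda)>0,\\ N_0&\text{if }M(\lambda)\leq0.\end{cases}
\end{equation}

Expand $f(\lambda)=\sum_jf_j(\lambda-\lambda_0)^j$ and $M(\lambda)=\sum_jM_j(\lambda-\lambda_0)^j$, where $M_0=0$. Green's formula on the two half-lines gives $M(\lambda)-M(\lambda')=(\lambda-\lambda')[f(\lambda),f(\lambda')]$ for real $\lambda,\lambda'$, and hence
\begin{equation}\label{gram}
[f_i,f_j]=M_{i+j+1},\qquad i,j\geq0.
\end{equation}
On both half-lines we have $(\tau-\lambda_0)f_j=f_{j-1}$, with $f_{-1}:=0$. At $x_0$ the function $f_j$ is continuous and $pf_j'$ jumps by $M_j$. If $M\equiv0$, then $(f_j)$ is an infinite Jordan chain of $JA$, and $\fa$ vanishes on its span by \eqref{gram}. In this case $\dim\cL_{\lambda_0}=\infty$ and $\kappa=\infty$.

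Otherwise $M$ has a zero of finite order $n$ at $\lambda_0$, and there are no other real eigenvalues nearby. Then $f_0,\dots,f_{n-1}$ is a Jordan chain, and it spans $\ker(JA-\lambda_0)^n$ since the eigenspace is one-dimensional. If $g\in\ker(JA-\lambda_0)^{n+1}$, then $(JA-\lambda_0)g$ lies in this span and is $[\cdot,\cdot]$-orthogonal to $f_0$. By \eqref{gram} it is a combination of $f_0,\dots,f_{n-2}$, so that $g\in\ker(JA-\lambda_0)^n$. Thus $f_0,\dots,f_{n-1}$ is a basis of $\cL_{\lambda_0}$, and
\[
\fa[f_i,f_j]=\lambda_0M_{i+j+1}+M_{i+j},\qquad0\leq i,j\leq n-1.
\]
Consider a real symmetric matrix with zeros above the antidiagonal and a constant $\gamma\neq0$ on it. It stays invertible when the remaining entries are deformed to zero, so its signature is $0$ for even size and $\sgn\gamma$ for odd size. For $\lambda_0\neq0$ the above Gram matrix is of this kind, with size $n$ and $\gamma=\lambda_0M_n$. For $\lambda_0=0$ its first row and column vanish, and the rest is of this kind, with size $n-1$ and $\gamma=M_n$. Since $M(\lambda)$ has the sign of $M_n(\lambda-\lambda_0)^n$, assertions (i) and (ii) follow from \eqref{NM}.
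\end{proof}

The number of turning points enters through the next proposition. Note that the four parameters may belong to different components of $\Omega$.

\begin{proposition}\label{rect}
For all $\lambda,\lambda',\mu,\mu'\in\Omega$ we have
\begin{equation}\label{rectangle}
\bigl|N(\lambda,\mu)+N(\lambda',\mu')-N(\lambda,\mu')-N(\lambda',\mu)\bigr|\leq k.
\end{equation}
\end{proposition}

\begin{proof}
Choose $x_-<c_1$ and $x_+>c_k$ such that $u_\pm(x_\pm)\neq0$ for all four pairs of parameters. For each pair write $\theta_\pm(x_\pm)=\pi j_\pm+\varphi_\pm$ with $j_\pm\in\dZ$ and $\varphi_\pm\in(0,\pi)$. Let $\mathcal V$ be the space of absolutely continuous functions $f$ on $[x_-,x_+]$ with $p|f'|^2\in L^1$, and define on $\mathcal V$
\[
\ft_{\lambda,\mu}[f]:=\int_{x_-}^{x_+}\bigl(p|f'|^2+(q-\lambda r^+-\mu r^-)|f|^2\bigr)+\cot\varphi_-\,|f(x_-)|^2-\cot\varphi_+\,|f(x_+)|^2 .
\]
This is the form of a regular Sturm-Liouville operator in $L^2_{|r|}(x_-,x_+)$ with boundary angles $\varphi_\pm$. Let $\ind$ denote the number of negative squares of a form. The Pr\"ufer angle of \eqref{two} with initial value $\varphi_-$ at $x_-$ is $\theta_--\pi j_-$, and it is positive at $x_+$. By Sturm's oscillation theorem (see \cite{W87,Z05}), $\ind\ft_{\lambda,\mu}$ is the number of $n\in\dN_0$ with $\varphi_++n\pi<\theta_-(x_+)-\pi j_-$. Hence
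\[
\ind\ft_{\lambda,\mu}=N(\lambda,\mu)+j_+-j_-.
\]
Each of the integers $j_\pm$ depends on only one of the two parameters and therefore cancels in the alternating sum. Thus the left side of \eqref{rectangle} equals $|\ind Q_1-\ind Q_2|$ for the forms
\[
Q_1[f,g]:=\ft_{\lambda,\mu}[f]+\ft_{\lambda',\mu'}[g],\qquad Q_2[f,g]:=\ft_{\lambda,\mu'}[f]+\ft_{\lambda',\mu}[g]
\]
on $\mathcal V\times\mathcal V$.

The subspace $\mathcal W$ of all pairs with $f(c_i)=g(c_i)$ for $i=1,\dots,k$ has codimension $k$. Interchanging $f$ and $g$ on the intervals where $r<0$ defines a linear bijection $T$ of $\mathcal W$. The contribution of these intervals to $\ft_{\lambda,\mu}$, including any boundary term located there, depends only on $\mu$, and the remaining contribution depends only on $\lambda$. Consequently $Q_2\circ T=Q_1$ on $\mathcal W$, and the restrictions of $Q_1$ and $Q_2$ to $\mathcal W$ have the same number $\iota$ of negative squares. Both $\ind Q_1$ and $\ind Q_2$ lie between $\iota$ and $\iota+k$, which proves \eqref{rectangle}.
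\end{proof}

\section{Estimates for the number of eigenvalues in a gap}\label{sec4}

Let $0\leq a<b\leq\infty$, $\Delta_+=(a,b)$, $\Delta_-=(-b,-a)$, and assume that $\Delta=\Delta_+\cup\Delta_-$ does not meet $\sigma_\ess(A)$. For $\kappa<\infty$ this only means $(a,b)\cap\sigma_\ess(A)=\emptyset$. Put $\alpha_\pm:=n_A(\Delta_\pm)$. If $n_{JA}(\Delta)$ is finite, let $\beta_\pm$ and $\nu_\pm$ be the numbers of positive and negative squares of $\fa$ on $\cL(\Delta_\pm)$. By Proposition~\ref{jump}~(i),
\[
n_{JA}(\Delta_\pm)=\beta_\pm+\nu_\pm,\qquad s_\pm:=\sig\cL(\Delta_\pm)=\beta_\pm-\nu_\pm .
\]
Our first main result is the following.

\begin{theorem}\label{main}
Assume {\rm(I)}, {\rm(II)} and $\Delta\cap\sigma_\ess(A)=\emptyset$.
\begin{itemize}
\item[{\rm(i)}] If $n_A(\Delta)$ and $n_{JA}(\Delta)$ are finite, then \eqref{C1}, \eqref{C2} and \eqref{C3} hold.
\item[{\rm(ii)}] If $\kappa<\infty$, then $n_A(\Delta)$ and $n_{JA}(\Delta)$ are either both infinite, or both finite with
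\[
\bigl|n_A(\Delta)-n_{JA}(\Delta)\bigr|\leq2k+2\kappa.
\]
\end{itemize}
\end{theorem}

For $\kappa=0$ we have $\alpha_-=\nu_\pm=0$, and the theorem takes the following form. The case $k=1$ sharpens \eqref{old}.

\begin{corollary}\label{leftdef}
Assume {\rm(I)}, {\rm(II)}, $A\geq0$ and $(a,b)\cap\sigma_\ess(A)=\emptyset$. If $n_A(a,b)<\infty$, then
\[
\bigl|n_A(a,b)-n_{JA}(a,b)-n_{JA}(-b,-a)\bigr|\leq2k,
\]
and neither $n_{JA}(a,b)$ nor $n_{JA}(-b,-a)$ exceeds $n_A(a,b)+k$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
The eigenvalues of $JA$ form a relatively closed subset of $\Delta$. Under the hypothesis of (i) or (ii), Proposition~\ref{jump} therefore shows that $n_{JA}$ is finite on compact subsets of $\Delta$.

Suppose first that $\overline\Delta$ is a compact subset of $\Omega\setminus\{0\}$, that $n_{JA}(\Delta)<\infty$, and that $\pm a,\pm b$ are not eigenvalues of $A$ or $JA$. Summing the jumps in Lemma~\ref{mono} and Proposition~\ref{jump}~(i) we obtain
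\begin{align*}
\alpha_+&=N(b,b)-N(a,a),& s_+&=N(b,-b)-N(a,-a),\\
\alpha_-&=N(-a,-a)-N(-b,-b),& s_-&=N(-b,b)-N(-a,a).
\end{align*}
With $\xi(t):=N(t,-t)+N(-t,t)-N(t,t)-N(-t,-t)$ this yields
\begin{equation}\label{xi}
s_++s_--\alpha_++\alpha_-=\xi(b)-\xi(a).
\end{equation}
Proposition~\ref{rect} gives $|\xi|\leq k$, and \eqref{C1} follows. Next we use monotonicity, then \eqref{rectangle}, and then monotonicity again:
\begin{align*}
s_+&\leq N(b,-a)-N(a,-a)\leq N(b,a)-N(a,a)+k\leq\alpha_++k,\\
s_+&\geq N(a,-b)-N(a,-a)\geq N(-a,-b)-N(-a,-a)-k\geq-\alpha_--k.
\end{align*}
Interchanging the two variables of $N$ gives the same bounds for $s_-$. This proves \eqref{C2}. The inequalities \eqref{C3} hold because $\fa$ has at most $\kappa$ negative squares on any subspace. Finally,
\[
n_{JA}(\Delta)-n_A(\Delta)=(s_++s_--\alpha_++\alpha_-)+2(\nu_++\nu_--\alpha_-),
\]
so \eqref{C1} and \eqref{C3} imply the estimate in (ii).

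In general we exhaust $\Delta$ by sets $(-b',-a')\cup(a',b')$ with $a<a'<b'<b$ whose endpoints are not eigenvalues. The preceding argument applies to each of them, and both assertions follow as $a'\to a$ and $b'\to b$.
\end{proof}

If $\kappa<\infty$ and $0\in\rho(A)$, part (ii) can also be reached through the result of \cite{P11} quoted in the introduction. One applies it to the squares of $A^{-1}$ and $A^{-1}J$, which are selfadjoint in the Pontryagin space generated by $\fa$ and differ by an operator of rank at most $2k$.

For a gap around the origin only one of the two terms on the right of \eqref{xi} remains.

\begin{theorem}\label{central}
Assume {\rm(I)}, {\rm(II)}, $\kappa<\infty$ and $(-b,b)\cap\sigma_\ess(A)=\emptyset$. Then $n_A(-b,b)$ and $n_{JA}(-b,b)$ are either both infinite, or both finite with
\[
\bigl|n_A(-b,b)-n_{JA}(-b,b)\bigr|\leq k+2\kappa.
\]
\end{theorem}

\begin{proof}
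As before we may assume that $[-b,b]\subset\Omega$ and that $\pm b$ are not eigenvalues. For small $a>0$, Lemma~\ref{mono} and Proposition~\ref{jump}~(ii) give $\xi(a)=\sig\cL_0$; both sides vanish if $\ker A=\{0\}$. Hence \eqref{xi} becomes
\[
\sig\cL((-b,b))-\sig\ran E_A((-b,b))=\xi(b).
\]
On each of these two spaces the form $\fa$ has the kernel $\ker A$. So the dimension of each equals its signature plus $\dim\ker A$ plus twice the number of negative squares, and this last number lies between $0$ and $\kappa$. It remains to use $|\xi(b)|\leq k$.
\end{proof}

In the left-definite case $\|JAf\|\geq\min\sigma(A)\|f\|$. For $0\leq a<\min\sigma(A)$ neither operator has an eigenvalue in $[-a,a]$, and Theorem~\ref{central} shows that \eqref{old} holds with the constant one. For symmetric coefficients this is contained in \cite[Theorem~4.4]{BMT11}.

\section{Operators with prescribed numbers of eigenvalues}\label{sec5}

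Our second main result is the converse of Theorem~\ref{main}~(i).

\begin{theorem}\label{converse}
Let $0<a<b<\infty$, $k\geq1$ and $\kappa\in\dN_0\cup\{\infty\}$. Let $\alpha_\pm,\beta_\pm,\nu_\pm\in\dN_0$ satisfy \eqref{C1}--\eqref{C3} with $s_\pm=\beta_\pm-\nu_\pm$. Then there are coefficients $p=1$, $r$ with $|r|=1$, and a locally bounded $q$, such that {\rm(I)} and {\rm(II)} hold,
\[
0\in\rho(A),\qquad a,b\in\sigma_\ess(A),\qquad\Delta\cap\sigma_\ess(A)=\emptyset,
\]
and the numbers $k,\kappa,\alpha_\pm,\beta_\pm,\nu_\pm$ associated with $A$ and $JA$ are the given ones. All eigenvalues of $JA$ in $\Delta$ are algebraically simple.
\end{theorem}

For $\kappa=0$ these problems are left-definite, so Corollary~\ref{leftdef} describes precisely which triples of eigenvalue numbers occur in the left-definite case. For $k=1$ a translation and a reflection lead to $r(x)=\sgn x$.

\begin{corollary}\label{sharp}
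Let $k\geq1$ and $\kappa\in\dN_0$. Every integer of modulus at most $2k+2\kappa$ occurs as $n_{JA}(\Delta)-n_A(\Delta)$ in Theorem~\ref{main}, and every integer of modulus at most $k+2\kappa$ occurs as $n_{JA}(-b,b)-n_A(-b,b)$ in Theorem~\ref{central}.
\end{corollary}

We first solve the corresponding problem for matrices and then pass to differential operators. The numbers $0<a<b<\infty$ are fixed.

\subsection{Matrix models}
Consider pairs of real matrices
\[
H=\diag(d_1,\dots,d_n)+ww^\top,\qquad S=\diag(\epsilon_1,\dots,\epsilon_n),
\]
where $d_j\notin\{\pm a,\pm b\}$, $w_j\neq0$, and $\epsilon_j=\pm1$ with both signs occurring. They play the roles of $A$ and $J$. With
\[
F(\lambda):=\sum_{\epsilon_j=1}\frac{w_j^2}{d_j-\lambda},\qquad G(\lambda):=\sum_{\epsilon_j=-1}\frac{w_j^2}{d_j-\lambda}
\]
we have
\begin{equation}\label{dets}
\begin{split}
\det(H-\lambda)&=\bigl(1+F(\lambda)+G(\lambda)\bigr)\textstyle\prod_j(d_j-\lambda),\\
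\det(H-\lambda S)&=\bigl(1+F(\lambda)+G(-\lambda)\bigr)\textstyle\prod_j(d_j-\epsilon_j\lambda).
\end{split}
\end{equation}
For $t>0$ define four \emph{markers} (the primes are not derivatives):
\[
X(t):=F(t),\quad X'(t):=F(-t),\quad Y(t):=-1-G(t),\quad Y'(t):=-1-G(-t).
\]
Away from the poles, $t$ is an eigenvalue of $H$ if and only if $X(t)=Y(t)$, and $-t$ is one if and only if $X'(t)=Y'(t)$. For $SH$ the corresponding equations are $X(t)=Y'(t)$ and $X'(t)=Y(t)$.

We call $(H,S)$ a \emph{model} if all eigenvalues of $H$ and of $SH$ are real, simple and nonzero, and if the four markers are distinct at $t=a$ and at $t=b$. Each eigenvalue in $\Delta$ is labelled by a \emph{letter}. An eigenvalue of $H$ in $\Delta_\pm$ gets the letter $\lA_\pm$. An eigenvalue of $SH$ in $\Delta_\pm$ with eigenvector $y$ gets $\lB_\pm$ if $(Hy,y)>0$ and $\lN_\pm$ if $(Hy,y)<0$; the value zero is excluded by simplicity.

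At each endpoint $e\in\{a,b\}$ we regard the markers as points of the circle $\dR\cup\{\infty\}$, oriented in the increasing direction. In a \emph{move at $e$} one marker $Z$ travels less than a full turn and passes the next $0$, $1$, $2$ or $3$ of the other markers. Its direction is $\sigma$ if $e=b$ and $-\sigma$ if $e=a$, where $\sigma$ is given in the following table. The last two columns show the letters that the move \emph{produces}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|l|l}
Z&\sigma&d_{n+1}&\epsilon_{n+1}&\text{letter for }H&\text{letter for }SH\\\hline
X&+1&d&+1&\lA_+\text{ if $Y$ is passed}&\lB_+\text{ if $Y'$ is passed}\\
Y&-1&d&-1&\lA_+\text{ if $X$ is passed}&\lB_-\text{ if $X'$ is passed}\\
X'&-1&-d&+1&\lA_-\text{ if $Y'$ is passed}&\lN_-\text{ if $Y$ is passed}\\
Y'&+1&-d&-1&\lA_-\text{ if $X'$ is passed}&\lN_+\text{ if $X$ is passed}
\end{array}
\end{equation}
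The columns $d_{n+1}$ and $\epsilon_{n+1}$ are used in the next proof.

\begin{lemma}\label{move}
Given a model and a move at $e\in\{a,b\}$, there is a new model with the following properties. The cyclic order of its markers at $e$ is the one after the move, and at the other endpoint it is unchanged. Its letters are the old ones together with those produced by the move. The number of negative eigenvalues of $H$ increases by one if $Z\in\{X',Y'\}$, and is unchanged otherwise.
\end{lemma}

\begin{proof}
Choose a final position $\zeta\in\dR$ for the move, different from the four present positions. The map $\phi(v):=1/(Z(e)-v)$ takes the circle punctured at $Z(e)$ onto $\dR$ and preserves the orientation. For small $\eta>0$ put $d:=e-\sigma\eta\phi(\zeta)$, and enlarge the pair by $w_{n+1}:=\sqrt\eta$ and by $d_{n+1}$, $\epsilon_{n+1}$ from \eqref{table}. Then $Z(t)$ is replaced by
\[
Z(t)+\frac{\sigma\eta}{d-t},
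\]
which equals $\zeta$ at $t=e$ and differs from $Z(t)$ by $O(\eta)$ at the other endpoint. The other three markers change by $O(\eta)$ uniformly in $t>0$. This gives the assertion on the cyclic orders.

As $\eta\to0$, the new matrix $H$ tends to the direct sum of the old one and the number $e$ (for $X,Y$) or $-e$ (for $X',Y'$). So for small $\eta$ the old eigenvalues of $H$ and $SH$ stay real, simple and nonzero and keep their letters, and the claim on negative eigenvalues holds. Each of the two matrices acquires one further simple real eigenvalue. Its modulus $t$ tends to $e$ and its eigenvector tends to the last unit vector. Hence, if it lies in $\Delta$, it carries the letter shown in \eqref{table}. Let $U$ be the marker named next to that letter. By \eqref{dets},
\[
(d-t)\bigl(U(t)-Z(t)+O(\eta)\bigr)=\sigma\eta,
\]
and therefore
\[
t=e+\sigma\eta\bigl(\phi(U(e))-\phi(\zeta)\bigr)+o(\eta).
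\]
Thus $t<e$ if and only if $U(e)$ is met before $\zeta$ when one travels from $Z(e)$ in the direction $\sigma$, and $t>e$ if and only if this happens in the direction $-\sigma$. For both choices of $e$ we conclude that $t\in(a,b)$ exactly when $U$ is passed.
\end{proof}

\begin{proposition}\label{models}
Let $\kappa<\infty$ and let $\alpha_\pm,\beta_\pm,\nu_\pm\in\dN_0$ satisfy \eqref{C1}--\eqref{C3}. Then there are $k$ models which together carry the letters $\lA_\pm,\lB_\pm,\lN_\pm$ exactly $\alpha_\pm,\beta_\pm,\nu_\pm$ times, and whose matrices $H$ together have $\kappa$ negative eigenvalues.
\end{proposition}

\begin{proof}
\emph{Step 1. Sequences of moves.} The \emph{initial model} is given by $(d_1,d_2)=(a/2,2b)$, $(\epsilon_1,\epsilon_2)=(1,-1)$ and small $w_1=w_2>0$. It carries no letters, $H$ is positive, and $Y<Y'<X<X'$ at both endpoints. We write $Z\to U,V$ for the move in which $Z$ passes $U$ and then $V$. Starting from the initial cyclic order, the following sequences of moves at $b$ produce the indicated groups of letters and restore that order. We call these groups \emph{loops}.
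\[
\begin{array}{ll@{\qquad}ll}
\{\lA_+,\lB_+\}:&X\to X',Y,Y'&\{\lB_+,\lN_+\}:&Y'\to X;\ X\to Y'\\
\{\lA_+,\lB_-\}:&Y\to X',X,Y'&\{\lB_-,\lN_-\}:&Y\to X';\ X'\to Y\\
\{\lA_-,\lN_+\}:&Y'\to X,X',Y&\{\lA_+,\lA_-\}:&X\to X',Y;\ Y'\to X',Y\\
\{\lA_-,\lN_-\}:&X'\to X,Y',Y&&
\end{array}
\]
The next sequences also start from the initial order, but do not restore it. We call the resulting groups \emph{endings at $b$}.
\[
\begin{array}{ll}
\{\lA_+\}:&X\to X',Y\\
\{\lA_-\}:&X'\to X,Y'\\
\{\lA_-,\lB_+,\lN_+\}:&X\to X';\ Y'\to X',X;\ X\to Y'\\
\{\lA_-,\lB_-,\lN_-\}:&X'\to X,Y',Y;\ Y\to X'\\
\{\lB_-\}:&Y\to X'\\
\{\lN_+\}:&Y'\to X\\
\{\lB_-,\lN_+\}:&Y\to X';\ Y'\to X
\end{array}
\]
The substitution $X\leftrightarrow Y$, $X'\leftrightarrow Y'$ preserves the initial cyclic order, reverses all directions, and acts on the letters in \eqref{table} by $\lB_+\leftrightarrow\lB_-$, $\lN_+\leftrightarrow\lN_-$. Hence the first four endings are also available at $a$, and so are $\{\lB_+\}$, $\{\lN_-\}$ and $\{\lB_+,\lN_-\}$.

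Call a group \emph{negative} if it contains $\lA_-$, $\lN_+$ or $\lN_-$. In the above lists a primed marker is moved exactly once for a negative group, and not at all for any other group.

\emph{Step 2. Splitting off loops.} We claim that the prescribed letters can be divided into loops and at most $2k$ single letters, such that each of $\lB_+,\lB_-,\lN_+,\lN_-$ occurs at most $k$ times as a single letter.

First remove as many loops $\{\lB_\pm,\lN_\pm\}$ as possible. This does not change $s_\pm$ and leaves $\alpha_++\alpha_-+|s_+|+|s_-|$ letters. Then repeat the following operations as long as one of them applies.
\begin{itemize}
\item[(a)] If $\alpha_+>0$ and $\max\{s_+,s_-\}>0$, decrease $\alpha_+$ and a largest one of $s_\pm$ by one. This removes a loop $\{\lA_+,\lB_\pm\}$.
\item[(b)] If $\alpha_->0$ and $\min\{s_+,s_-\}<0$, decrease $\alpha_-$ and increase a smallest one of $s_\pm$ by one. This removes a loop $\{\lA_-,\lN_\pm\}$.
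\item[(c)] If $\alpha_+,\alpha_->0$ and $s_+=s_-=0$, remove a loop $\{\lA_+,\lA_-\}$.
\end{itemize}
These operations do not change $\delta:=s_++s_--\alpha_++\alpha_-$. They also preserve \eqref{C2}. For (c) this is clear. Operation (a) could destroy \eqref{C2} only if $s_+=s_-=\alpha_++k$, but then $\delta=\alpha_++\alpha_-+2k>2k$. Operation (b) could do so only if $s_+=s_-=-\alpha_--k$, but then $\delta<-2k$.

When the process stops, $\alpha_+\alpha_-=0$. Moreover, $\alpha_+=0$ if one of $s_\pm$ is positive, and $\alpha_-=0$ if one of them is negative. So \eqref{C2} gives $|s_\pm|\leq k$. If $s_+s_-<0$, then $|s_+|+|s_-|\leq2k$ letters remain. Otherwise the nonzero terms among $s_+,s_-,-\alpha_+,\alpha_-$ have a common sign, and $|\delta|\leq2k$ letters remain. The claim is proved.

\emph{Step 3. Reducing the number of negative groups.} Suppose that one group contains $\lA_-$ but no letter $\lN_\pm$, and another contains a letter $\lN_\pm$ but not $\lA_-$. There are four possibilities, and we regroup as follows:
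\begin{align*}
\{\lA_+,\lA_-\},\ \{\lB_\pm,\lN_\pm\}&\ \longmapsto\ \{\lA_+,\lB_\pm\},\ \{\lA_-,\lN_\pm\},\\
\{\lA_+,\lA_-\},\ \{\lN_\pm\}&\ \longmapsto\ \{\lA_+\},\ \{\lA_-,\lN_\pm\},\\
\{\lA_-\},\ \{\lB_\pm,\lN_\pm\}&\ \longmapsto\ \{\lA_-,\lB_\pm,\lN_\pm\},\\
\{\lA_-\},\ \{\lN_\pm\}&\ \longmapsto\ \{\lA_-,\lN_\pm\}.
\end{align*}
Each replacement lowers the number of negative groups. It creates no single letter $\lB_\pm$ or $\lN_\pm$, and it does not increase the number of groups that are not loops. Every group contains at most one $\lA_-$ and at most one letter $\lN_\pm$. So when no replacement is possible, the number of negative groups is $\kappa_0:=\max\{\alpha_-,\nu_++\nu_-\}$, formed with the originally prescribed values. By \eqref{C3}, $\kappa_0\leq\kappa$.

\emph{Step 4. Construction.} Take $k$ initial models. In the first one perform all loops by means of Lemma~\ref{move}, and also $\kappa-\kappa_0$ moves of $X'$ in which no marker is passed. All cyclic orders are still the initial ones, so there are $2k$ places for an ending, two in each model. Put the single letters $\lB_-$ at the endpoints $b$ of different models, and do the same with the single letters $\lN_+$; a place may receive one of each. Distribute the single letters $\lB_+$ and $\lN_-$ over the endpoints $a$ in the same way. At most $2k$ groups are not loops, so each remaining group can be given a place of its own, and these groups are available at both endpoints. Performing the endings completes the proof.
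\end{proof}

\subsection{From matrices to differential operators}
We use the following special case of the Gelfand-Levitan theorem \cite{GL55}; see also \cite[Chapter~2]{L87}. Let $d\rho_0=\pi^{-1}\sqrt t\,dt$ on $[0,\infty)$, and let $\rho$ be a locally finite positive Borel measure on $\dR$ which coincides with $\rho_0$ outside a bounded set. Then $\rho$ is the spectral measure of a Dirichlet operator $-d^2/dx^2+V_0$ on $(0,\infty)$ with a real potential $V_0\in C[0,\infty)$, in the limit point case at $\infty$. Its Weyl function $m(\lambda)=\psi_+'(0;\lambda)/\psi_+(0;\lambda)$ is
\begin{equation}\label{GL}
m(\lambda)=-\sqrt{-\lambda}+\int_\dR\frac{d(\rho-\rho_0)(t)}{t-\lambda}.
\end{equation}
The interpretation of Jacobi matrices as degenerate Sturm-Liouville problems in the next proof goes back to Atkinson \cite{A64}.

\begin{proposition}\label{transfer}
Let $(H,S)$ be the direct sum of $k$ models. Let $\Sigma\subset\dR\setminus\{0\}$ be the union of $[b,\infty)$ and finitely many compact intervals of positive length. Let $O$ be $\Delta$ or $(-b,b)$, and assume $O\cap\Sigma=\emptyset$. Then there are coefficients with $p=|r|=1$ and locally bounded $q$, satisfying {\rm(I)} with $k$ turning points and {\rm(II)}, such that the following holds.
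\begin{itemize}
\item[{\rm(i)}] $\sigma_\ess(A)=\Sigma$ and $0\in\rho(A)$. If $\Sigma\subset(0,\infty)$, then $\kappa$ is the number of negative eigenvalues of $H$.
\item[{\rm(ii)}] In each component of $O$, $A$ has as many eigenvalues as $H$, and $JA$ has as many as $SH$. Those of $JA$ are algebraically simple, and the signs of $\fa$ on their eigenfunctions agree with the signs of $(H\cdot,\cdot)$ on the eigenvectors of the models.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. A Jacobi matrix.} In a single model let $P_\pm$ be the projections onto $\ker(S\mp1)$. Then $P_+HP_-=(P_+w)(P_-w)^\top$. By Householder tridiagonalization, $\ran P_\pm$ has a real orthonormal basis beginning with a multiple of $P_\pm w$ in which $P_\pm HP_\pm$ is tridiagonal. If we list one of these bases backwards and then the other one forwards, $H$ becomes tridiagonal and the diagonal of $S$ has one sign change. Arranging the $k$ models with the sign patterns $(-,+),(+,-),(-,+),\dots$ gives exactly $k$ sign changes in the direct sum.

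Multiplying the $k$ blocks of $H$ by suitable numbers close to one makes all eigenvalues of $H$ and of $SH$ simple. We then replace the vanishing entries next to the diagonal by small nonzero numbers and change the signs of some basis vectors. None of this affects the numbers and signs in the statement. So we may assume that $H$ and $SH$ have real simple eigenvalues different from $0,\pm a,\pm b$, that $S=\diag(\epsilon_1,\dots,\epsilon_n)$ has $k$ sign changes, and that
\[
(Hy)_j=h_{j-1}(y_j-y_{j-1})-h_j(y_{j+1}-y_j)+v_jy_j,\qquad j=1,\dots,n,
\]
with $h_1,\dots,h_{n-1}>0$, $h_0=h_n=0$ and $v_j\in\dR$.

\emph{Step 2. The coefficients.} Choose a smooth function $\chi\geq0$ with support $\Sigma$ which equals $\sqrt t/\pi$ for large $t$. Let $V_0$ and $m$ correspond to $d\rho=\chi\,dt$. Then $m$ is holomorphic in $\dC\setminus\Sigma$ and $m(\lambda)\to-\infty$ as $\lambda\to-\infty$. Since $\chi$ is Lipschitz continuous, $\chi(t)/|t-\lambda|$ is bounded uniformly in $t\in\Sigma$ and $\lambda\in\dR\setminus\Sigma$. Hence $m$ is bounded on bounded subsets of $\dR\setminus\Sigma$.

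Let $L:=2n-1$. On $(0,L)$ define step functions $g_0,\omega_0$ by $(g_0,\omega_0)=(0,1)$ on $(2j-2,2j-1)$ and $(g_0,\omega_0)=(1/h_j,0)$ on $(2j-1,2j)$. Define $V$ and $\epsilon$ on $\dR$ by
\[
(V(x),\epsilon(x)):=\begin{cases}(V_0(-x),\epsilon_1),&x<0,\\ (v_j,\epsilon_j),&x\in[2j-2,2j)\cap[0,L],\\ (V_0(x-L),\epsilon_n),&x>L.\end{cases}
\]
For $\eta>0$ choose positive functions $g_\eta,\omega_\eta\in C^\infty(\dR)$ with $g_\eta=1/\eta$ and $\omega_\eta=\eta$ outside $(0,L)$, such that $g_\eta\to g_0$ and $\omega_\eta\to\omega_0$ in $L^1(0,L)$ as $\eta\to0$. Put
\[
p:=1/g_\eta,\qquad q:=V\omega_\eta,\qquad r:=\epsilon\,\omega_\eta .
\]
On both outer half-lines $\ell$ is a copy of $-d^2/dx^2+V_0$. Hence (I) and (II) hold and $\sigma_\ess(A)=\Sigma$.

\emph{Step 3. Convergence of the eigenvalues.} For $\eta\geq0$ and $\pm\lambda\notin\Sigma$ solve
\[
u'=g_\eta z,\quad z'=(V-\lambda\epsilon)\omega_\eta u\quad\text{on }[0,L],\qquad u(0)=1,\quad z(0)=-\eta\,m(\epsilon_1\lambda),
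\]
and put $W_\eta(\lambda):=z(L)-\eta\,m(\epsilon_n\lambda)u(L)$. For $\eta>0$ we have $z=pu'$, and the zeros of $W_\eta$ in $O$ are the eigenvalues of $JA$ in $O$. For $\eta=0$ the function $u$ has a constant value $y_j$ on $(2j-2,2j-1)$, and $z=h_j(y_{j+1}-y_j)$ on $(2j-1,2j)$. The system then reduces to the three-term recursion for $H-\lambda S$, and
\[
W_0(\lambda)=\frac{\det(H-\lambda S)}{h_1\cdots h_{n-1}}.
\]
Solutions depend continuously on the initial values and on the coefficients in $L^1$. Thus $W_\eta\to W_0$ locally uniformly in a complex neighbourhood of $O$. Since $m$ is bounded on $O$, the convergence is also uniform on $O$. The zeros of $W_0$ are simple and none lies on the boundary of $O$. By Rouch\'e's theorem and symmetry with respect to $\dR$, for small $\eta$ the function $W_\eta$ has exactly one zero near each zero of $W_0$ in $O$, and this zero is real. By uniform convergence there are no other zeros in $O$.

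Let $\lambda_\eta\to\lambda_0\in O$ be such a zero and let $u_\eta$ be the eigenfunction with $u_\eta(0)=1$. The outer half-lines contribute $O(\eta)$ to $[u_\eta,u_\eta]$, because the weight there is $\eta$ and the normalized Weyl solutions of $V_0$ are bounded in $L^2$ for parameters near $\pm\lambda_0$. Hence
\[
\fa[u_\eta,u_\eta]=\lambda_\eta[u_\eta,u_\eta]\longrightarrow\lambda_0(Sy,y)=(Hy,y)\neq0,
\]
where $y$ is the eigenvector of $SH$ with $y_1=1$. So the signs agree, and $[u_\eta,u_\eta]\neq0$ excludes a Jordan chain.

The same argument with $\epsilon$ replaced by $1$ applies to $A$ and $H$, on any bounded interval outside $\Sigma$ whose endpoints are not eigenvalues of $H$. This completes the proof of (ii) and shows $0\in\rho(A)$. If $\Sigma\subset(0,\infty)$, choose $C>0$ with $H>-C$, $v_j>-C$ for all $j$, and $m<0$ on $(-\infty,-C]$. A real eigenfunction $u$ of $A$ with eigenvalue $\lambda\leq-C$ would satisfy
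\[
0<\int_0^L\bigl(p\,u'^2+(V-\lambda)\omega_\eta u^2\bigr)=\eta\,m(\lambda)\bigl(u(0)^2+u(L)^2\bigr)\leq0 .
\]
So all negative eigenvalues of $A$ lie in $(-C,0)$, where for small $\eta$ their number is that of $H$. This proves (i).

\emph{Step 4. Normal form.} Fix a small $\eta$. Since $p$ and $|r|$ are smooth and positive, we can apply the Liouville transformation with the new variable $\int_0^x(|r|/p)^{1/2}$ and the new unknown $(p|r|)^{1/4}u$. It maps $\dR$ onto $\dR$, is unitary, and preserves the sign of the weight. It leads to $p=|r|=1$ and a locally bounded potential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
For $\kappa<\infty$ apply Proposition~\ref{transfer} to the models from Proposition~\ref{models}, with $O=\Delta$ and $\Sigma=[a/2,a]\cup[b,\infty)$. For $\kappa=\infty$ use Proposition~\ref{models} with $\max\{\alpha_-,\nu_++\nu_-\}$ in place of $\kappa$, and add $[-3b,-2b]$ to $\Sigma$.
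\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Let $0\leq j\leq2k$ and $0\leq i\leq\kappa$. In Theorem~\ref{converse} the difference $j+2i$ is obtained from
\[
\alpha_\pm=\nu_-=0,\qquad\nu_+=i,\qquad\beta_+=i+\lceil j/2\rceil,\qquad\beta_-=\lfloor j/2\rfloor,
\]
and the difference $-j-2i$ from $\beta_\pm=\nu_\pm=0$, $\alpha_-=i$, $\alpha_+=i+j$.

For the second assertion let $j\leq k$ and start with $k$ initial models. In each of them $H$ and $SH$ have exactly one eigenvalue in $[-a,a]$, and by the proof of Lemma~\ref{move} moves at $b$ do not change this. At $b$ perform $\kappa-i$ moves of $X'$ that pass no marker. Then perform either $i$ loops $\{\lB_+,\lN_+\}$ and $j$ endings $\{\lB_-\}$, or $i$ loops $\{\lA_+,\lA_-\}$ and $j$ endings $\{\lA_+\}$. Proposition~\ref{transfer} with $O=(-b,b)$ and $\Sigma=[b,\infty)$ yields the differences $\pm(j+2i)$.
\end{proof}

\section{Examples}\label{sec6}

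We give one application and then show that Theorem~\ref{main}~(ii) needs the finiteness of both $k$ and $\kappa$.

\subsection{Periodic coefficients}
Let $p$, $q$ and $|r|$ have a common period, let $q\geq0$, and let $r$ satisfy (I). Then (II) holds, $A\geq0$, and $A$ has no eigenvalues. If $(a,b)\subset(0,\infty)$ is a gap of $\sigma(A)$, Corollary~\ref{leftdef} shows that each of the intervals $(a,b)$ and $(-b,-a)$ contains at most $k$ eigenvalues of $JA$. For $k=1$ this was obtained in \cite[Section~5.2]{BMT11} for symmetric coefficients; without symmetry the bound given there is three for the two intervals together.

\subsection{Infinitely many turning points}
Let $p=1$, $r(x)=(-1)^{\lfloor x\rfloor}$ and $q(x)=1-\frac12(1+|x|)^{-1}$. Then $A\geq\frac12$, $\sigma_\ess(A)=[1,\infty)$, and $n_A(0,1)=\infty$ by Kneser's criterion. The weight has a primitive bounded by $\frac12$ in modulus, so integration by parts gives
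\[
|[f,f]|\leq\|f\|\,\|f'\|\leq\tfrac1{\sqrt2}\bigl(\|f'\|^2+\tfrac12\|f\|^2\bigr)\leq\tfrac1{\sqrt2}(Af,f),\qquad f\in\dom A.
\]
Every eigenvalue of $JA$ therefore has modulus at least $\sqrt2$, and $n_{JA}(-1,1)=0$.

\subsection{Semibounded operators with $\kappa=\infty$}
Let $p=1$, $r(x)=\sgn x$ and $(a,b)=(1,2)$. Let $\gamma_1,\gamma_2$ be finite positive measures with compact support and without common atoms. By \eqref{GL} and a shift of the spectral parameter, $q$ can be chosen so that the half-line potentials $q(x)$ and $q(-x)$, $x>0$, have the Weyl functions
\[
m_1(\lambda)=-\sqrt{3-\lambda}+\int\frac{d\gamma_1(t)}{t-\lambda},\qquad m_2(\lambda)=-\sqrt{3-\lambda}+\int\frac{d\gamma_2(t)}{-t-\lambda}.
\]
In both examples below $A$ is bounded from below and $\sigma_\ess(A)=\{-2,2\}\cup[3,\infty)$. The eigenvalues of $A$ in $\Delta$ are the zeros of $m_1+m_2$, and those of $JA$ are the zeros of
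\[
M(\lambda)=m_1(\lambda)+m_2(-\lambda)=-\sqrt{3-\lambda}-\sqrt{3+\lambda}+\int\frac{d(\gamma_1-\gamma_2)(t)}{t-\lambda}.
\]
On $\Delta$ the sum of the two square roots lies between $0$ and $4$.

First let $\gamma_1=\sum_{j\geq1}2^{-j}\delta_{d_j}$ and $\gamma_2=\sum_{j\geq1}2^{-j}\delta_{d_j-h_j}$, where $d_j=2-2^{-j}$. The $j$-th pair of atoms contributes
\[
\frac{-2^{-j}h_j}{(d_j-\lambda)(d_j-h_j-\lambda)}
\]
to $M$, which is negative outside $[d_j-h_j,d_j]$. Choose $0<h_j<2^{-j-2}$ so small that this term is at least $5$ on $(d_j-h_j,d_j)$ and has modulus at most $2^{-j}$ for $|\lambda-d_j|\geq2^{-j-2}$. Then $M$ is positive on all intervals $(d_j-h_j,d_j)$ and negative at all other points of $\Delta$ that are not poles. On the other hand $m_1+m_2$ has a zero in each interval $(d_j,d_{j+1})$. Thus $n_{JA}(\Delta)=0$ and $n_A(\Delta)=\infty$.

Next let $\gamma_1$ and $\gamma_2$ be the positive and negative parts of $\sum_{j\geq1}(-10)^{-j}\delta_{2+100^{-j}}$. At $\lambda=2-100^{-i}$ the integral in $M$ equals
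\[
10^i\sum_{j\geq1}\frac{(-1)^j}{10^{i-j}+10^{j-i}},
\]
which has the sign $(-1)^i$ and modulus at least $(\frac12-\frac29)10^i$. So $M$ has infinitely many zeros in $(1,2)$, whereas $m_1+m_2$ is continuous and strictly increasing on both components of $\Delta$. Thus $n_{JA}(\Delta)=\infty$ and $n_A(\Delta)\leq2$.

\end{document}
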